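\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{Th}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\dx{\,\mathrm{d}x}
\def\dy{\,\mathrm{d}y}
\def\dr{\,\mathrm{d}r}
\def\n{\nabla}
\def\eps{\varepsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ms{\mu^\star}
\def\A{\mathcal{A}}
\def\NN{\mathcal{N}}
\def\qq{\mathfrak{q}}

\title[The gap in the multipolar Hardy inequality]{The gap in the multipolar Hardy inequality and a characterization of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constant $\ms(\Omega)$ in the Hardy inequality on $\Omega\subset\rr^N$ with the potential
$$V=\sum_{1\le i<j\le n}\frac{|a_i-a_j|^2}{|x-a_i|^2|x-a_j|^2}.$$
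For $n\geq3$ interior poles in a bounded domain, Cazacu proved that $(N-2)^2/n^2<\ms(\Omega)\le (N-2)^2/(4n-4)$ and asked for the size of the gap $\ms(\Omega)-(N-2)^2/n^2$.

For bounded Lipschitz domains we give an explicit formula for this gap, valid up to multiplicative constants which depend neither on the number of poles nor on their positions. In particular, $\ms(\Omega)$ is always of order $n^{-2}$. For arbitrary open sets we give a capacitary formula for the relative gap, with constants depending only on $N$. For a ball we find the exact set of values of $\ms(\Omega)$.

In the case of boundary poles we prove that balls are the only smooth bounded domains in which the inequality holds with the constant $N^2/n^2$ for all positions of the poles. This answers negatively a question of Cazacu on convex domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_1,\dots,a_n$, $n\ge2$, be distinct points of $\rr^N$. This paper concerns the potential
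$$V=\sum_{1\le i<j\le n}\frac{|a_i-a_j|^2}{|x-a_i|^2|x-a_j|^2}$$
and the Schr\"odinger operators $-\Delta-\mu V$ on a nonempty open set $\Omega$. Such an operator is nonnegative exactly when $\mu$ does not exceed the Hardy constant
\be\label{def}
\ms(\Omega)=\ms(\Omega;a_1,\dots,a_n):=\inf_{u\in C_0^\infty(\Omega)\setminus\{0\}}\frac{\int_\Omega|\n u|^2\dx}{\int_\Omega Vu^2\dx}.
\ee
We assume $N\ge3$, except in Theorem \ref{T4}, where the poles lie on the boundary and $N=2$ is allowed.

The potential $V$ appears in an inequality of Bosi--Dolbeault--Esteban \cite{BDE}. Cazacu and Zuazua \cite{CZ} proved that $\ms(\rr^N)=(N-2)^2/n^2$, and the corresponding operator is critical by Devyver--Fraas--Pinchover \cite{DFP}. Domains were studied by Cazacu, who showed in \cite[Theorem 1.1]{C} that, if $\Omega$ is bounded and contains $n\ge3$ poles, then
\be\label{old}
\frac{(N-2)^2}{n^2}<\ms(\Omega)\le\frac{(N-2)^2}{4n-4}.
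\ee
For $n=2$ both bounds coincide with $\ms(\Omega)$. He also proved \cite[Theorem 1.3]{C} that
\be\label{oldball}
\ms(B)=\frac{N^2}{n^2}\quad\text{if $B\subset\rr^N$, $N\ge2$, is a ball and } a_1,\dots,a_n\in\partial B.
\ee
Two questions are raised in \cite[Section 5]{C}. The first is to determine the gap in the left inequality of \eqref{old}. The second is to decide whether \eqref{oldball} extends to other domains, convex ones in particular; the case of an ellipse is left undecided there.

Subsequent work has dealt with Riemannian manifolds \cite{FFK}, with other multipolar potentials \cite{HY,JTYS}, and with ground states and $L^p$ versions in the whole space \cite{JST}. The survey \cite{Csurvey} records \eqref{old} in its original form, and we know of no later improvement of it or answer to the two questions.

\subsection*{Notations}
We write $\Gamma=\partial\Omega$, $\A=\{a_1,\dots,a_n\}$ and
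$$\alpha:=N-2,\qquad \mu_0:=\frac{\alpha^2}{n^2},\qquad \mu_1:=\frac{\alpha^2}{4n-4},$$
$$r_j:=|x-a_j|,\qquad d_{ij}:=|a_i-a_j|,\qquad \rho_i:=\operatorname{dist}(a_i,\Gamma).$$
The following weights are used throughout:
\be\label{weights}
w(x):=\prod_{j=1}^n r_j^{-2\alpha/n},\qquad g_i(r):=r^{\alpha}\prod_{j=1}^n\max\{r,d_{ij}\}^{-2\alpha/n},\quad r>0.
\ee
The letters $c,C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$. Functions in $C_0^\infty(\Omega)$ are extended by zero.

\medskip
\noindent{\bf Main results.} For $a_i\in\Omega$ we put
$$\beta_i:=\sup_{0<s<\rho_i}\ \int_0^s g_i(r)\frac{\dr}{r}\ \int_s^{\rho_i}\frac{\dr}{r\,g_i(r)},$$
and we put $\beta_i:=0$ for $a_i\in\Gamma$. These numbers depend only on the distances $d_{ij}$ and $\rho_i$. They determine the size of the gap.

\begin{Th}\label{T1}
Let $\Omega\subset\rr^N$, $N\ge3$, be a bounded Lipschitz domain. There exist $c,C>0$, depending only on $\Omega$, such that for every $n\ge2$ and all distinct poles $a_1,\dots,a_n\in\overline\Omega$,
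\be\label{main}
\frac{c}{n^2\,(1+\max_i\beta_i)}\ \le\ \ms(\Omega)-\frac{(N-2)^2}{n^2}\ \le\ \frac{C}{n^2\,(1+\max_i\beta_i)}.
\ee
\end{Th}

Thus $\ms(\Omega)\asymp n^{-2}$ in a given domain, whereas the upper bound in \eqref{old} is of order $n^{-1}$. If $n=2$ and $a_i\in\Omega$, then $\beta_i=\infty$ and there is no gap, in agreement with \cite{C}. If all the poles lie on $\Gamma$, the gap is of order $n^{-2}$.

For fixed $n$ the formula can be written in closed form.

\begin{cor}\label{C1}
Let $\Omega$ be as in Theorem \ref{T1}, $n\ge3$ and $\A\subset\Omega$. Let $0=\delta_{i,1}\le\dots\le\delta_{i,n}$ be the numbers $\min\{1,d_{ij}/\rho_i\}$, $1\le j\le n$, in increasing order. With $m=\lceil n/2\rceil$ and $m'=\lfloor n/2\rfloor+1$, set
$$\ell_i:=1+\log\frac{\delta_{i,m'}}{\delta_{i,m}},\qquad \tau_i:=\Big(\delta_{i,m}\prod_{k=1}^n\max\{\delta_{i,m},\delta_{i,k}\}^{-2/n}\Big)^{N-2}.$$
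Then, with constants depending only on $\Omega$ and $n$,
$$\ms(\Omega)-\mu_0\asymp\min_{1\le i\le n}\frac1{\ell_i(\ell_i+\tau_i)}.$$
\end{cor}

\begin{obs}\label{R1}
For three poles the gap is comparable to $\min_i(\delta_{i,2}\,\delta_{i,3}^2)^{(N-2)/3}$. In general, let $k$ poles have mutual distances of order $\eps\to0$ and converge to an interior point, the other poles being fixed elsewhere in $\Omega$. Then
$$\ms(\Omega)-\mu_0\asymp\begin{cases}1,&k<n/2,\\ (\log\eps)^{-2},&k=n/2,\\ \eps^{(N-2)(2k/n-1)},&k>n/2.\end{cases}$$
\end{obs}

We deduce Theorem \ref{T1} from a result which makes no assumption on $\Omega$ or on the poles. Let $d_i>0$ be the $(\lfloor n/2\rfloor+1)$-th smallest of the numbers $d_{i1},\dots,d_{in}$. For a fixed $i$ and $k\in\zz$ we set $R_k:=4^{2k-1}d_i$, $G_k:=g_i(R_k)$ and
$$F_k:=\{R_k\le r_i\le R_{k+1}\},\qquad A_k:=\{R_k/2<r_i<2R_{k+1}\}.$$
We measure the complement of $\Omega$ by the weighted capacities
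$$\gamma_k:=\inf\Big\{\int w|\n\eta|^2\dx\ :\ \eta\text{ Lipschitz},\ \operatorname{supp}\eta\subset A_k,\ \eta\ge1\text{ on }F_k\setminus\Omega\Big\},$$
and we define, the infimum being over integers,
\be\label{Lambda}
\Lambda_i:=\inf_{p\le s\le t\le q}\frac{\big(\sum_{k=p}^sG_k^{-1}\big)^{-1}+\sum_{k=p}^q\gamma_k+\big(\sum_{k=t}^qG_k^{-1}\big)^{-1}}{\sum_{k=s}^tG_k}.
\ee

\begin{Th}\label{T2}
For every nonempty open set $\Omega\subset\rr^N$, $N\ge3$, every $n\ge2$ and all distinct poles $a_1,\dots,a_n\in\rr^N$,
$$1-\frac{\mu_0}{\ms(\Omega)}\asymp\min\{1,\Lambda_1,\dots,\Lambda_n\},$$
with constants depending only on $N$.
\end{Th}

In a ball we obtain the optimal form of \eqref{old}.

\begin{Th}\label{T3}
Let $N\ge3$, $n\ge3$ and
$$I:=\Big(\frac{(N-2)^2}{n^2},\frac{N^2}{n^2}\Big)\cap\Big(0,\frac{(N-2)^2}{4n-4}\Big].$$
\begin{enumerate}[(i).]
\item If $\Omega$ is a ball, the set of values of $\ms(\Omega)$ over all configurations of $n$ interior poles is exactly $I$.
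\item If $\Omega$ is a bounded $C^1$ domain, this set of values contains $I$.
\end{enumerate}
\end{Th}

\begin{obs}
If $\mu_1<N^2/n^2$, which for $N=3$ means $n\le34$, the set of values is therefore $(\mu_0,\mu_1]$ in every bounded $C^1$ domain. Otherwise the upper bound in \eqref{old} is never reached in a ball, and the sharp bound there is $N^2/n^2$.
\end{obs}

Our last result concerns boundary poles and is the converse of \eqref{oldball}.

\begin{Th}\label{T4}
Let $\Omega\subset\rr^N$, $N\ge2$, be a smooth bounded connected domain, and fix $n\ge2$. Then $\ms(\Omega)\ge N^2/n^2$ for all choices of $n$ distinct poles on $\Gamma$ if and only if $\Omega$ is a ball.
\end{Th}

So \eqref{oldball} fails in every smooth bounded convex domain other than a ball, and in particular in every non-circular ellipse. With a single boundary pole the situation is different: all convex domains then share the constant $N^2/4$ (see \cite{FM,Csurvey}).

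The ground state identities used below come from \cite{CZ,C}. The numbers $\beta_i$ are Muckenhoupt's constants \cite{Mu} for one-dimensional Hardy inequalities, and the use of capacities and dyadic truncations follows Maz'ya \cite{Ma}. The main new step is a reduction to radial weights which is uniform in the poles.

That reduction is carried out in Section \ref{S2}. Section \ref{S3} contains the proofs of Theorems \ref{T1}--\ref{T3} and Section \ref{S4} the proof of Theorem \ref{T4}. In Section \ref{S5} we collect some consequences and open questions.

\section{A general reduction to radial weights}\label{S2}

Away from the poles we put
$$X:=\frac1n\sum_{j=1}^n\frac{x-a_j}{r_j^2},\qquad U:=\frac1n\sum_{j=1}^n\frac1{r_j^2}.$$
Direct computation gives
\be\label{alg}
V=n^2(U-|X|^2),\qquad \operatorname{div}X=\alpha U,\qquad \n w=-2\alpha wX .
\ee
Hence $-\Delta\sqrt w=\mu_0V\sqrt w$. For $v\in C_0^\infty(\Omega\setminus\A)$ this leads to the identity of \cite{CZ},
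\be\label{gs}
E(v):=\int|\n(\sqrt w\,v)|^2\dx=\mu_0\int Vwv^2\dx+Q(v),\qquad Q(v):=\int w|\n v|^2\dx.
\ee
Points have zero capacity, so that
\be\label{rel}
1-\frac{\mu_0}{\ms(\Omega)}=\inf_{v\in C_0^\infty(\Omega\setminus\A)\setminus\{0\}}\frac{Q(v)}{E(v)}.
\ee
Next we define
$$M_i(v):=\int g_i(r_i)\,r_i^{-N}v^2\dx,\qquad \lambda_i:=\inf_{v\in C_0^\infty(\Omega\setminus\A)\setminus\{0\}}\frac{Q(v)}{M_i(v)}.$$
Since $r_j\le2\max\{r_i,d_{ij}\}$, we have
\be\label{wlow}
w\ge4^{-\alpha}g_i(r_i)\,r_i^{-\alpha}\quad\text{for every }i.
\ee

\begin{lema}\label{L1}
With constants depending only on $N$, we have $1-\mu_0/\ms(\Omega)\asymp\min\{1,\lambda_1,\dots,\lambda_n\}$.
\end{lema}

\begin{proof}
By \eqref{rel} it suffices to show that $E(v)\asymp Q(v)+\max_iM_i(v)$. We have $E\ge Q$ by \eqref{gs}, and $E\ge cM_i$ by \eqref{wlow} and the classical Hardy inequality with pole $a_i$. Also $E(v)\le Q(v)+\alpha^2\int wUv^2\dx$ by \eqref{alg}. It remains to prove that
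\be\label{key}
\int wUv^2\dx\le C\Big(Q(v)+\max_iM_i(v)\Big).
\ee
Let $\sigma(x)$ be the $\lceil n/24\rceil$-th smallest of the numbers $r_1,\dots,r_n$. The function $\sigma$ is $1$-Lipschitz.

\smallskip
\noindent{\bf Step I: absorption of the nearby poles.} By \eqref{alg}, $\operatorname{div}(wX)=\alpha w(U-2|X|^2)$. Therefore
$$\alpha\int w(U-2|X|^2)v^2\dx=-2\int wv\,X\cdot\n v\dx\le\alpha\int w|X|^2v^2\dx+\frac1\alpha Q(v),$$
so that $\int wUv^2\dx\le Q(v)+3\int w|X|^2v^2\dx$. Fewer than $n/24$ indices satisfy $r_j<\sigma$. The Cauchy--Schwarz inequality thus gives $|X|\le(U/24)^{1/2}+1/\sigma$, whence $3|X|^2\le U/4+6\sigma^{-2}$. Where $\sigma^2U\ge24$, the last term is at most $U/4$. Consequently
\be\label{abs}
\frac12\int wUv^2\dx\le Q(v)+6\int_{\{\sigma^2U<24\}}w\,\sigma^{-2}v^2\dx.
\ee
On the set $\{\sigma^2U<24\}$ the arithmetic-geometric mean inequality gives
$$\prod_j\Big(\frac{\max\{\sigma,r_j\}}{r_j}\Big)^{2/n}\le1+\sigma^2U\le25,$$
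and hence
\be\label{wup}
w\le25^{\alpha}\prod_j\max\{\sigma,r_j\}^{-2\alpha/n}.
\ee

\noindent{\bf Step II: selection of at most $24$ poles.} Each closed ball with center $a_j$ and radius $\sigma(a_j)\geq0$ contains at least $n/24$ poles. Run through these balls in order of increasing radius, and keep a ball when it is disjoint from those already kept. At most $24$ balls are kept; let $\mathcal I$ be the set of their indices.

Given $x\notin\A$, choose $j$ with $r_j\le\sigma(x)$. Then $\sigma(a_j)\le2\sigma(x)$. The $j$-th ball meets a kept ball, of index $i\in\mathcal I$, whose radius is not larger. Thus $d_{ij}\le4\sigma(x)$ and $r_i\le5\sigma(x)$. It follows that $\max\{r_i,d_{il}\}\le6\max\{\sigma,r_l\}$ at $x$ for all $l$. By \eqref{wup},
$$w\,\sigma^{-2}\le C\sum_{i\in\mathcal I}g_i(r_i)\,r_i^{-N}\quad\text{on }\{\sigma^2U<24\}.$$
Inserting this in \eqref{abs} proves \eqref{key}.
\end{proof}

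We shall need the logarithmic cut-off functions
\be\label{cut}
\vartheta_\eps:=\prod_{j=1}^n\min\Big\{1,\frac{\log_+(r_j/\eps^2)}{\log(1/\eps)}\Big\},\qquad \int\Big(\sum_jr_j^{2-N}\Big)|\n\vartheta_\eps|^2\dx\to0\quad\text{as }\eps\to0.
\ee
Since $w\le Cr_j^{2-N}$ near $a_j$, multiplication by $\vartheta_\eps$, truncation and mollification show that
\be\label{lip}
\lambda_iM_i(v)\le Q(v)
\ee
for every compactly supported Lipschitz function $v$ which vanishes outside $\Omega$ and near $a_i$.

Finally, we recall the weights of \cite[Section 4]{C}. Let $N\ge2$, $\Pi:=\prod_jr_j^{-N/n}$ and $f\in C^2(\rr^N)$. From the first two formulas in \eqref{alg} and $\n\Pi=-N\Pi X$ we get
\be\label{S}
\Big(-\Delta-\frac{N^2}{n^2}V\Big)(f\Pi)=\frac\Pi n\sum_{j=1}^n\frac{S(f,a_j)}{r_j^2},
\ee
where $S(f,a):=-|x-a|^2\Delta f+2N(x-a)\cdot\n f-2Nf$. By Taylor's formula,
\be\label{taylor}
S(f,a)=-|x-a|^2\Delta f(x)+2N\int_0^1(1-t)\,D^2f\big(x+t(a-x)\big)[x-a,x-a]\,\mathrm dt-2Nf(a).
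\ee
In particular,
\be\label{round}
S(f,a)=-2Nf(a)\quad\text{if } f=\pm(R^2-|x-x_0|^2).
\ee

\section{Interior singularities: proofs of Theorems \ref{T1}--\ref{T3}}\label{S3}

\subsection{Proof of Theorem \ref{T2}}
Here all constants depend only on $N$. We fix $i$. By Lemma \ref{L1} it is enough to prove that $\min\{1,\lambda_i\}\asymp\min\{1,\Lambda_i\}$.

The slope of $\log g_i$ with respect to $\log r$ lies in $[-\alpha,\alpha]$. Hence $G_{k+1}\asymp G_k$ and, by \eqref{wlow},
\be\label{shell}
g_i(r_i)r_i^{-N}\asymp G_kR_k^{-N},\qquad w\ge cG_kR_k^{2-N}\quad\text{in }A_k.
\ee
Every point lies in at most two of the sets $A_k$. By \eqref{shell} and the Friedrichs inequality,
\be\label{fried}
M_i(\eta)\asymp G_kR_k^{-N}\int\eta^2\dx\le CQ(\eta)\quad\text{if }\operatorname{supp}\eta\subset A_k.
\ee

No upper bound like \eqref{shell} holds for $w$. However, the transition zones $T_k:=\{R_k/2<r_i<2R_k\}$ avoid the median distance $d_i$, and this provides a substitute. Part of it is a weighted Poincar\'e inequality of the type studied in \cite{FKS}, which we prove directly. We write $v_D$ for the Lebesgue average of $v$ over $D$.

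\begin{lema}\label{L2}
For all $k\in\zz$ and all smooth $v$,
$$\int_{T_k}w\dx\le CG_kR_k^2,\qquad \int_{T_k}w\,(v-v_{T_k})^2\dx\le CR_k^2\int_{T_k}w|\n v|^2\dx.$$
\end{lema}

\begin{proof}
In $T_k$ we have $r_i>2d_i$ if $k\ge1$, and $r_i<d_i/2$ if $k\le0$. Let $\mathcal J=\{j:d_{ij}>d_i\}$ in the first case and $\mathcal J=\{j:d_{ij}<d_i\}$ in the second. Then $\#\mathcal J\le n/2$, and $r_j/\max\{R_k,d_{ij}\}\in[1/4,4]$ in $T_k$ for $j\notin\mathcal J$. Hence, in $T_k$,
$$w\asymp h\prod_{j\notin\mathcal J}\max\{R_k,d_{ij}\}^{-2\alpha/n},\qquad h:=\prod_{j\in\mathcal J}(r_j^{-\alpha})^{2/n}.$$
By Newton's theorem, the mean of $r_j^{-\alpha}$ over $\partial B_t(y)$ is $\max\{t,|y-a_j|\}^{-\alpha}$. Since $2\#\mathcal J/n\le1$, H\"older's inequality gives
\be\label{mean}
\frac1{|\partial B_t|}\int_{\partial B_t(y)}h\le\prod_{j\in\mathcal J}\max\{t,|y-a_j|\}^{-2\alpha/n}\le h(y).
\ee
The first assertion follows by taking $y=a_i$ and integrating in $t$.

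For the second we use Sobolev's estimate $|v(x)-v_D|\le C_D\int_D|\n v(y)||x-y|^{1-N}\dy$. It holds in any bounded Lipschitz domain $D$, with a constant invariant under similarities (see \cite[Section 1.1]{Ma}). By the Cauchy--Schwarz inequality,
$$|v(x)-v_{T_k}|^2\le CR_k\int_{T_k}|\n v(y)|^2|x-y|^{1-N}\dy.$$
We multiply by $h(x)$ and integrate. This concludes the proof, because \eqref{mean} yields $\int_{T_k}h(x)|x-y|^{1-N}\dx\le CR_kh(y)$ for $y\in T_k$.
\end{proof}

\noindent{\bf Step I: a discrete inequality.} We claim that every finitely supported sequence $(m_k)_{k\in\zz}$ satisfies
\be\label{disc}
\Lambda_i\sum_kG_km_k^2\le C\sum_k\big(G_k(m_k-m_{k-1})^2+\gamma_km_k^2\big).
\ee
We may assume $m_k\ge0$. For $l\in\zz$ let $m_k^l:=\min\{\max\{m_k,2^l\},2^{l+1}\}$. Consider a maximal interval $[p,q]$ of $\{k:m_k>2^l\}$ which meets $\{k:m_k>2^{l+1}\}$, and let $s$ and $t$ be the first and last points of this intersection. Then $m^l_s-m^l_{p-1}=m^l_t-m^l_{q+1}=2^l$, so
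$$4^l\Big(\sum_{k=p}^sG_k^{-1}\Big)^{-1}+4^l\Big(\sum_{k=t}^qG_k^{-1}\Big)^{-1}\le C\sum_{k=p}^{q+1}G_k(m^l_k-m^l_{k-1})^2.$$
We apply \eqref{Lambda} and sum over these intervals:
$$\Lambda_i\,4^l\sum_{m_k>2^{l+1}}G_k\le C\sum_kG_k(m^l_k-m^l_{k-1})^2+4^l\sum_{m_k>2^l}\gamma_k.$$
Summing over $l$ gives \eqref{disc}, because $\sum_l|m^l_k-m^l_{k-1}|=|m_k-m_{k-1}|$.

\smallskip
\noindent{\bf Step II: the lower bound.} Let $v\in C_0^\infty(\Omega\setminus\A)$, $m_k:=v_{A_k}$ and $Q_k:=\int_{A_k}w|\n v|^2\dx$. By \eqref{shell} and the Poincar\'e inequality,
\be\label{poin}
G_kR_k^{-N}\int_{A_k}(v-m_k)^2\dx\le CQ_k.
\ee
Since $T_k\cup T_{k+1}\subset A_k$, it follows that
\be\label{avg}
G_k(v_{T_k}-m_k)^2+G_k(v_{T_{k+1}}-m_k)^2\le CQ_k.
\ee
In particular, $G_k(m_k-m_{k-1})^2\le C(Q_k+Q_{k-1})$.

Choose $\chi_k\in C_0^\infty(A_k)$ with $0\le\chi_k\le1$, $\chi_k=1$ on $F_k$ and $|\n\chi_k|\le C/R_k$. The function $\chi_k(m_k-v)$ equals $m_k$ on $F_k\setminus\Omega$. Hence, by Lemma \ref{L2} and \eqref{avg},
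$$\gamma_km_k^2\le2Q_k+CR_k^{-2}\int_{T_k\cup T_{k+1}}w\,(v-m_k)^2\dx\le CQ_k.$$
Now \eqref{disc} gives $\Lambda_i\sum_kG_km_k^2\le CQ(v)$, while \eqref{poin} gives $M_i(v)\le C\sum_kG_km_k^2+CQ(v)$. Thus $\lambda_i\ge c\min\{1,\Lambda_i\}$.

\smallskip
\noindent{\bf Step III: the upper bound.} Fix $p\le s\le t\le q$ and let $\NN$ be the numerator in \eqref{Lambda}. Put $m_k=1$ for $k\in[s,t]$, $m_k=0$ for $k\notin[p,q]$, and
$$m_k=\frac{\sum_{l=p}^kG_l^{-1}}{\sum_{l=p}^sG_l^{-1}}\quad(p\le k\le s),\qquad m_k=\frac{\sum_{l=k}^qG_l^{-1}}{\sum_{l=t}^qG_l^{-1}}\quad(t\le k\le q).$$
Let $\theta$ be the function of $r_i$ which equals $m_k$ on $[2R_k,R_{k+1}/2]$, equals $\min\{m_{k-1},m_k\}$ at $R_k$, and is affine on the remaining intervals. Then $0\le\theta\le1$, and $\theta$ vanishes outside $F_p\cup\dots\cup F_q$. By Lemma \ref{L2} and \eqref{shell},
$$Q(\theta)\le C\sum_kG_k(m_k-m_{k-1})^2\le C\NN,\qquad M_i(\theta)\ge c\sum_{k=s}^tG_k.$$

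Choose functions $\eta_k$, admissible for $\gamma_k$, with $\sum_{k=p}^qQ(\eta_k)\le\NN$, and let $\eta:=\sum_{k=p}^q|\eta_k|$. By \eqref{fried}, $Q(\eta)+M_i(\eta)\le C\NN$. The function $v:=(\theta-\eta)_+$ vanishes outside $\Omega$, so \eqref{lip} gives $\lambda_iM_i(v)\le Q(v)\le C\NN$. Since $\theta\le v+\eta$,
$$\min\{1,\lambda_i\}\sum_{k=s}^tG_k\le C\lambda_iM_i(v)+CM_i(\eta)\le C\NN.$$
Therefore $\min\{1,\lambda_i\}\le C\Lambda_i$, and Theorem \ref{T2} is proved.\hfill$\Box$

\subsection{Proof of Theorem \ref{T1}}
We only use the existence of $\kappa>0$ with the following two properties:
\begin{enumerate}[(a)]
\item $|B_r(y)\setminus\Omega|\ge\kappa r^N$ for all $y\in\Gamma$ and $r>0$;
\item $B_r(y)\cap\Omega$ contains a ball of radius $\kappa r$ for all $y\in\overline\Omega$ and $0<r\le\operatorname{diam}\Omega$.
\end{enumerate}
The constants below depend only on $N$ and $\kappa$. Since $\ms-\mu_0=\ms\cdot(1-\mu_0/\ms)$ and $\ms\ge\mu_0$, Theorem \ref{T2} reduces \eqref{main} to the two statements
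\be\label{two}
\ms(\Omega)\le\frac C{n^2},\qquad \min\{1,\Lambda_i\}\asymp\frac1{1+\beta_i}.
\ee

\noindent{\bf Step I: the first statement in \eqref{two}.} Choose $i$ for which $R:=d_i$ is minimal. More than $n/2$ indices $j$ satisfy $d_{ij}\le R$. For each of them, at least $n/2$ indices $l$ satisfy $d_{jl}\ge d_j\ge R$. For such a pair and $x\in B_R(a_i)$ we have $r_j\le2R$ and $r_l\le3d_{jl}$. There are at least $n^2/8$ such unordered pairs, so
$$V\ge\frac{n^2}{288R^2}\quad\text{in }B_R(a_i).$$
By (b), $B_R(a_i)\cap\Omega$ contains a ball of radius $\kappa R$. Its first Dirichlet eigenfunction, used in \eqref{def}, gives $\ms(\Omega)\le C/n^2$.

\smallskip
\noindent{\bf Step II: the shells which reach the boundary.} Fix $i$. Let $k_0$ be the largest integer with $R_{k_0+1}<\rho_i$, with $k_0=-\infty$ if $\rho_i=0$. Let $k\ge k_0$ and $L\ge3$. The ball $B_{R_{k+L}}(a_i)$ contains a ball of radius $R_{k+L}/2$ centered on $\Gamma$. By (a), we may fix $L=L(N,\kappa)$ so large that $|(F_k\cup\dots\cup F_{k+L-1})\setminus\Omega|\ge R_k^N$. By \eqref{fried}, $\gamma_l\ge cG_lR_l^{-N}|F_l\setminus\Omega|$ for every $l$. Hence
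\be\label{fat}
G_k\le C\sum_{l=k}^{k+L}\gamma_l\quad\text{for all }k\ge k_0.
\ee
Take $p\le s\le t\le q$ and let $\NN$ again be the numerator in \eqref{Lambda}. Then
\be\label{far}
\sum_{\max\{s,k_0\}\le k\le t}G_k\le C\NN.
\ee
Indeed, \eqref{fat} handles the terms with $k+L\le q$. There are at most $L$ other terms, and each of them is at most $C(\sum_{l=t}^qG_l^{-1})^{-1}$. If $\rho_i=0$, then \eqref{far} says that $\Lambda_i\ge c$, as required.

\smallskip
\noindent{\bf Step III: the case $\rho_i>0$.} Set
$$b:=\sup_{t\le k_0}\ \sum_{k\le t}G_k\ \sum_{k=t}^{k_0}G_k^{-1}\in[1,\infty].$$
Since $g_i\asymp G_k$ on $[R_k,R_{k+2}]$ and $R_{k_0+1}<\rho_i\le R_{k_0+2}$, comparison of sums and integrals gives $b\asymp\beta_i$. So it suffices to show that $\Lambda_i\asymp1/b$.

We have $\gamma_k=0$ for $k\le k_0$. Moreover $g_i$ is bounded near $0$, so $\sum_{k\le s}G_k^{-1}=\infty$. In \eqref{Lambda} we take $q=k_0$, let $p\to-\infty$ and then let $s\to-\infty$. This gives $\Lambda_i\le1/b$.

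Conversely, let $p\le s\le t\le q$ with $s<k_0$, and put $t':=\min\{t,k_0\}$. Then
$$\Big(\sum_{k=t'}^{k_0}G_k^{-1}\Big)^{-1}\le C\NN.$$
If $q\ge k_0+L$, this follows from \eqref{fat} with $k=k_0$. Otherwise it follows from $\sum_{k=t}^qG_k^{-1}\le C\sum_{k=t'}^{k_0}G_k^{-1}$. Hence $\sum_{k\le t'}G_k\le Cb\,\NN$. Together with \eqref{far}, which also covers the case $s\ge k_0$, this gives $\Lambda_i\ge c/b$. The proof is complete.\hfill$\Box$

\subsection{Proof of Corollary \ref{C1}}
We must show that $\beta_i\asymp\ell_i(\ell_i+\tau_i)$, with constants depending on $N$ and $n$. We drop the index $i$, rescale so that $\rho=1$, and multiply $g$ by a constant so that $g(\delta_m)=1$. Then $g(1)=1/\tau$.

The slope of $\log g$ with respect to $\log r$ equals $\alpha(1-2k/n)$ on $(\delta_k,\delta_{k+1})$, where $\delta_{n+1}:=1$. It is thus at least $\alpha/n$ on $(0,\delta_m)$, zero on $(\delta_m,\delta_{m'})$, and at most $-\alpha/n$ on $(\delta_{m'},1)$. Consequently
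$$\int_0^1g\,\frac\dr r\le C\ell,\qquad \int_{\delta_m}^1\frac{\dr}{rg}\le C(\ell+\tau),$$
and for $s<\delta_m$,
$$\int_0^sg\,\frac\dr r\le Cg(s)\le C,\qquad\int_s^{\delta_m}\frac\dr{rg}\le\frac C{g(s)}.$$
Hence $\beta\le C\ell(\ell+\tau)$. For $s=e^{-1}(\delta_m\delta_{m'})^{1/2}$, the two integrals in the definition of $\beta$ are at least $c\ell$ and $\max\{\ell/2,e^{-\alpha}\tau\}$, respectively. This gives the reverse inequality.\hfill$\Box$

\subsection{Proof of Theorem \ref{T3}}
Let $B$ be the unit ball, with $\A\subset B$.

\smallskip
\noindent{\bf Step I: $\ms(B)\in I$.} In view of \eqref{old}, we need only prove $\ms(B)<N^2/n^2$ when $N^2/n^2\le\mu_1$. In this case $N/n<\alpha/2$, so $u:=f\Pi$ with $f=1-|x|^2$ belongs to $H_0^1(B)$. We multiply \eqref{S} by $u$ and integrate. The boundary terms on $\partial B_\eps(a_j)$ are $O(\eps^{\alpha-2N/n})$ and tend to zero. By \eqref{round},
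$$\int_B\Big(|\n u|^2-\frac{N^2}{n^2}Vu^2\Big)\dx=-\frac{2N}n\sum_jf(a_j)\int_B\frac{f\,\Pi^2}{r_j^2}\dx<0.$$

\noindent{\bf Step II: poles close to the sphere.} Fix $\mu\in I$ and distinct points $b_1,\dots,b_n\in\partial B$, and let $a_j=(1-\eps)b_j$. We claim that $\ms(B)\ge\mu$ for small $\eps$.

There is $C_0$ such that $V\le(n-1)r_i^{-2}+C_0r_i^{-1}$ in $B_\delta(a_i)$ for all small $\delta$ and $\eps$. For $y$ supported in $B_\delta(a_i)$ and vanishing near $a_i$, we use polar coordinates about $a_i$ and set $z=r^{\alpha/2}y$, as in \cite{BV}. On each ray, $z(r)^2\le\log(\delta/r)\int_0^\delta z'(t)^2\,t\,\mathrm dt$. Hence
$$\int_0^\delta\Big((\partial_ry)^2-\frac{\alpha^2y^2}{4r^2}\Big)r^{N-1}\dr=\int_0^\delta (z')^2r\dr\ge\frac1\delta\int_0^\delta z^2\dr=\frac1\delta\int_0^\delta\frac{y^2}r\,r^{N-1}\dr.$$
Since $\mu\le\mu_1$, for $\delta\le1/(\mu_1C_0)$ we obtain
\be\label{radial}
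\int(\partial_ry)^2\dx\ge\mu\int Vy^2\dx.
\ee
Suppose that $y$ also vanishes outside $B$. On each sphere $r_i=r\ge2\eps$ it then vanishes on the cap $\{(x-a_i)\cdot b_i\ge r/2\}$. The Poincar\'e inequality on spheres controls the tangential gradient, and so, for some $c_N>0$,
\be\label{inner}
\int|\n y|^2\dx\ge\mu\int Vy^2\dx+c_N\int_{\{r_i\ge2\eps\}}\frac{y^2}{r_i^2}\dx.
\ee

We now use the IMS localization, as in \cite{BDE}. Let $\zeta(r)$ be $0$ for $r\le\delta^2$, $\pi/2$ for $r\ge\delta$, and affine in $\log r$ in between. Put $\chi_i=\cos\zeta(r_i)$ for $1\le i\le n$, and $\chi_0=\prod_i\sin\zeta(r_i)$. For small $\delta$ we have $\sum_{i=0}^n\chi_i^2=1$ and, for $u\in C_0^\infty(B\setminus\A)$,
\be\label{ims}
\int|\n u|^2\dx=\sum_{i=0}^n\int\big(|\n(\chi_iu)|^2-W(\chi_iu)^2\big)\dx,
\ee
where
$$W:=\omega\sum_{j=1}^nr_j^{-2}\mathbf 1_{\{\delta^2<r_j<\delta\}}\le4\omega V,\qquad\omega:=\Big(\frac\pi{2\log\delta}\Big)^2.$$
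Fix $\delta$ so small that, in addition, $\omega\le c_N$ and $\mu+4\omega<N^2/n^2$.

If $2\eps\le\delta^2$, then by \eqref{inner} the terms with $i\ge1$ in \eqref{ims} are at least $\mu\int V(\chi_iu)^2\dx$. Let $V_b$ be the potential with poles $b_j$. On the support of $\chi_0$ in $B$ we have $V/V_b\to1$ uniformly as $\eps\to0$. Hence, by \eqref{oldball}, for small $\eps$,
$$\int|\n(\chi_0u)|^2\dx\ge\frac{N^2}{n^2}\int V_b(\chi_0u)^2\dx\ge\int(\mu V+W)(\chi_0u)^2\dx.$$
Summing these inequalities proves the claim.

\smallskip
\noindent{\bf Step III: conclusion.} Let $\Omega$ be a bounded $C^1$ domain and $\mu\in I$. After a similarity, $\Omega\subset B$ and $\Gamma$ touches $\partial B$ at a point $P$. By Step II there are poles in $B$ with $\ms(B)\ge\mu$.

A M\"obius self-map $\Phi$ of $B$ with conformal factor $J$ satisfies $|\Phi(x)-\Phi(y)|^2=J(x)J(y)|x-y|^2$. It follows that the substitution $u\mapsto J^{\alpha/2}u\circ\Phi$ preserves both integrals in \eqref{def}, provided the poles are moved by $\Phi$. Using the maps which correspond to dilations in the half-space model, we can therefore move all the poles nontangentially towards $P$ without changing $\ms(B)$. Eventually they lie in $\Omega$, and then $\ms(\Omega)\ge\ms(B)\ge\mu$. On the other hand, Remark \ref{R1} with $k=n$ gives interior configurations with $\ms(\Omega)<\mu$.

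Finally, $\ms(\Omega)$ depends continuously on the interior poles. Indeed, a configuration is mapped to any nearby one by a diffeomorphism of $\rr^N$ which preserves $\Omega$ and is $C^1$-close to the identity. Such a map changes all distances by factors close to $1$. The set of configurations is connected, so the value $\mu$ is taken. This proves (ii), and (i) follows from Step I.\hfill$\Box$

\section{Boundary singularities: proof of Theorem \ref{T4}}\label{S4}

\subsection{A necessary condition}
Let $\A\subset\Gamma$ and
$$\qq(u,v):=\int\Big(\n u\cdot\n v-\frac{N^2}{n^2}Vuv\Big)\dx.$$
We call $f\in C^2(\rr^N)$ \emph{admissible} if $f\le0$ outside $\Omega$ and $f(a_j)=0$ for all $j$. For such $f$ we set
$$J(f):=\int_\Omega f_+\Pi^2\,\frac1n\sum_j\frac{S(f,a_j)}{r_j^2}\dx.$$
By \eqref{taylor}, the absolute value of the integrand is at most
\be\label{dom}
C\,\Pi^2\min_jr_j,
\ee
where $C$ depends only on $N$ and on the $C^2$ norm of $f$ on the convex hull of $\Omega$. In particular, $J(f)$ is finite.

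\begin{lema}\label{L3}
If $\ms(\Omega)\ge N^2/n^2$ and $f$ is admissible, then $J(f)\ge0$ and
$$\qq(f_+\Pi,\varphi)^2\le J(f)\,\qq(\varphi,\varphi)\quad\text{for all }\varphi\in C_0^\infty(\Omega).$$
\end{lema}

\begin{proof}
Let $\psi=f_+\Pi$, so that $\vartheta_\eps\psi\in H_0^1(\Omega)$. Multiplying \eqref{S} by $\vartheta_\eps^2\psi$ and integrating by parts, we get
$$\qq(\vartheta_\eps\psi,\vartheta_\eps\psi)=\int\vartheta_\eps^2f_+\Pi^2\,\frac1n\sum_j\frac{S(f,a_j)}{r_j^2}\dx+\int\psi^2|\n\vartheta_\eps|^2\dx.$$
Near $a_j$ we have $\psi^2\le Cr_j^{2-2N/n}\le Cr_j^{2-N}$. So the right hand side tends to $J(f)$, by \eqref{cut}. Both assertions now follow from the nonnegativity of $\qq$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
One implication is \eqref{oldball}. For the other, assume that $\Omega$ is not a ball and that $\ms(\Omega)\ge N^2/n^2$ for all boundary configurations. We shall contradict Lemma \ref{L3}.

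A \emph{defining function} is a smooth function which is positive in $\Omega$, negative outside $\overline\Omega$, and has nonzero gradient on $\Gamma$. It is admissible for all boundary poles. A local defining function extends, after shrinking its domain, to a global one by a partition of unity.

\subsubsection{The case $n=2$ or $N=2$}
Let $B=B_R(x_0)$ be a largest ball contained in $\Omega$. It touches $\Gamma$ at two distinct points $P$ and $P'$, since otherwise it could be moved and enlarged. As $\Omega$ is connected and $\Omega\ne B$, there is a nonnegative $\varphi\in C_0^\infty(\Omega)$ which does not vanish identically on $\partial B$.

Let $f_0=R^2-|x-x_0|^2$, and let $F$ be a defining function with $\n F=\n f_0$ at $P$ and $P'$. Put
$$f_\eps:=f_0+\chi_\eps(F-f_0).$$
Here $0\le\chi_\eps\le1$, $\chi_\eps=1$ on $B_\eps(P)\cup B_\eps(P')$, $\chi_\eps=0$ outside $B_{2\eps}(P)\cup B_{2\eps}(P')$, and $|D^l\chi_\eps|\le C\eps^{-l}$ for $l=1,2$. Since $F-f_0$ vanishes to second order at $P$ and $P'$, the functions $f_\eps$ are bounded in $C^2_{\rm loc}$. Place $k=\lceil n/2\rceil$ poles in $\Gamma\cap B_\eps(P)$ and the others in $\Gamma\cap B_\eps(P')$. Then $f_\eps$ is admissible.

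By \eqref{dom}, the integrand of $J(f_\eps)$ is bounded by $C\sum_jr_j^{1-2Nk/n}$. When $n=2$ or $N=2$ the exponent is larger than $-N$, so the integrands are uniformly integrable. At any fixed $x\ne P,P'$ and for small $\eps$, \eqref{round} gives $S(f_\eps,a_j)=-2Nf_0(a_j)$, which tends to zero. Hence $J(f_\eps)\to0$.

On the other hand, $f_\eps=f_0$ near the support of $\varphi$ for small $\eps$. By Green's formula in $B$, \eqref{S} and \eqref{round},
$$\qq\big((f_\eps)_+\Pi,\varphi\big)=-\frac{2N}n\sum_jf_0(a_j)\int_B\frac{\Pi\varphi}{r_j^2}\dx-2R\int_{\partial B}\Pi\varphi.$$
This has a strictly negative limit, while $\qq(\varphi,\varphi)$ stays bounded. We have reached a contradiction.

\subsubsection{The case $N,n\ge3$, when $\Gamma$ has a non-umbilic point}
Choose coordinates in which this point is the origin and, locally, $\Omega=\{x_N>h(x')\}$ with
$$h(x')=\frac12\sum_{l=1}^{N-1}h_lx_l^2+O(|x'|^3),\qquad h_1=\max_lh_l.$$
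The numbers $\nu_l:=h_1-h_l$ are nonnegative, and their sum $\nu$ is positive. Let $f$ be a defining function equal to $(x_N-h)-\frac12(h_1+\nu)(x_N-h)^2$ near $0$. Then
$$D^2f(0)=-h_1\mathrm{Id}+\operatorname{diag}(0,\nu_2,\dots,\nu_{N-1},-\nu),\qquad\Delta f(0)=-Nh_1.$$

Let $a_j\in\Gamma$ be the point of the graph above $x'=\eps je_1$, for $1\le j\le n$, and substitute $x=\eps y$. As $\eps\to0$ we have $f_+(\eps y)/\eps\to(y_N)_+$ and, by \eqref{taylor},
$$\frac{S(f,a_j)}{r_j^2}\to N\sum_{l=2}^{N-1}\nu_l\,\frac{y_l^2-y_N^2}{|y-je_1|^2}.$$
By \eqref{dom}, the rescaled integrands are uniformly integrable on bounded sets and uniformly $O(|y|^{1-2N})$ at infinity. Therefore
$$\eps^{N-1}J(f)\to N\sum_{l=2}^{N-1}\nu_l\int_{\rr^N}(y_N)_+(y_l^2-y_N^2)K(y)\dy,$$
where $K(y):=\frac1n\sum_j|y-je_1|^{-2}\prod_j|y-je_1|^{-2N/n}$. The function $K$ is even in $y_N$ and invariant under the exchange of $y_l$ and $y_N$. So the $l$-th integral equals
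$$-\frac14\int_{\rr^N}(|y_N|-|y_l|)(y_N^2-y_l^2)K(y)\dy<0.$$
Thus $J(f)<0$ for small $\eps$, a contradiction.

\subsubsection{The case $N,n\ge3$, when all the points of $\Gamma$ are umbilic}
Each component of $\Gamma$ is now a sphere. Since $\Omega$ is not a ball, there are at least two components. Let $\Sigma=\partial B_R(x_0)$ be one of them, and fix $P\in\Sigma$ and $a_n\in\Gamma\setminus\Sigma$. As $\Omega$ is connected, we can choose the sign in $f_0=\pm(R^2-|x-x_0|^2)$ so that $f_0>0$ in $\Omega$. Then $f_0(a_n)>0$.

Let $f$ be a defining function equal to $f_0$ in a small ball $O$ centered at $P$, and let $a_1,\dots,a_{n-1}\in\Sigma$ tend to $P$. In $O$, \eqref{round} gives $S(f,a_j)=0$ for $j<n$ and $S(f,a_n)=-2Nf_0(a_n)$. By \eqref{dom}, the contribution of $\Omega\setminus O$ to $J(f)$ stays bounded. Hence
$$J(f)\le C-c\int_O(f_0)_+\prod_{j<n}r_j^{-2N/n}\dx.$$
We have $2N(n-1)/n\ge4N/3\ge N+1$, and therefore
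$$\int_O(f_0)_+|x-P|^{-2N(n-1)/n}\dx=\infty.$$
By Fatou's lemma, $J(f)\to-\infty$. This last contradiction proves Theorem \ref{T4}.\hfill$\Box$

\section{Further remarks and open questions}\label{S5}

$\bullet$ For $n\ge3$, the strict inequality $\ms(\Omega)>\mu_0$ holds if and only if $\rr^N\setminus\Omega$ has positive Newtonian capacity. Indeed, by \eqref{wlow} and \eqref{cut}, $\gamma_k=0$ exactly when $F_k\setminus\Omega$ has zero capacity. For $n\ge3$ the sequence $G_k$ decays geometrically as $k\to\pm\infty$, so $\Lambda_i=0$ if all the $\gamma_k$ vanish. If instead $\gamma_{k_1}>0$, the quotient in \eqref{Lambda} is bounded from below: by its middle term when $p\le k_1\le q$, by its last term when $q<k_1$, and by its first term when $p>k_1$.

$\bullet$ For fixed interior poles in a bounded domain, \eqref{radial} holds with $\mu=\mu_1$, and both $W$ and $V\chi_0^2$ in \eqref{ims} are bounded. Hence $-\Delta-\mu_1V$ is bounded from below. In other words, the weak Hardy inequality of \cite[Theorem 1.2]{C} also holds with the critical constant, a point left open there.

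$\bullet$ Theorems \ref{T1} and \ref{T2} determine the gap up to multiplicative constants. They do not give its exact value for a prescribed configuration, and we have not tried to optimize the constants.

$\bullet$ When $N^2/n^2\le\mu_1$, we do not know whether balls are the only smooth bounded domains in which the set of values in Theorem \ref{T3} reduces to $I$.

$\bullet$ In view of Theorem \ref{T4}, one may ask for the infimum of $n^2\ms(\Omega)$ over all bounded convex domains and all boundary configurations. It is smaller than $N^2$. For $N\ge3$ it is larger than $(N-2)^2$, because the lower bound in \eqref{main} uses only property (a), which convex domains satisfy with $\kappa=|B_1|/2$. Its value remains unknown.

\end{document}
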